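\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\reg}{\mathrm{reg}}

\title{A direct proof that Lagrangian fibrations are equidimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsushita proved that every component of every fibre of a proper
Lagrangian fibration on a K\"ahler manifold is Lagrangian. His proof
rests on the Koll\'ar--Saito torsion-freeness theorem. We give a short
proof, in the same generality, from the K\"ahler identity
$\Delta_\partial=\Delta_{\dbar}$, standard facts about currents, and one
orthogonal projection in $L^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected complex manifold of dimension $N=2n$ with a
holomorphic symplectic form $\omega$. Thus $d\omega=0$, and
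$\Omega:=\omega^n$ vanishes nowhere. An irreducible subvariety
$V\subset X$ is \emph{Lagrangian} if $\dim V=n$ and $\omega$ restricts
to zero on the regular locus $V_\reg$. By continuity, this agrees with
the definition in \cite{Mat}, which asks that $\omega$ pull back to zero
on a resolution of $V$.

\begin{theorem}[{Matsushita \cite[Theorem 1]{Mat}}]
Suppose that $X$ is K\"ahler. Let $f\colon X\to B$ be a proper
surjective holomorphic map to a normal complex space, whose general
fibre is a Lagrangian submanifold. Then every irreducible component of
every fibre of $f$ is Lagrangian. In particular, $f$ is equidimensional.
\end{theorem}

Here $X$ need not be compact or algebraic, and $B$ may be singular.

\subsection*{Previous work}
Matsushita deduces the theorem from the torsion-freeness of
$R^2f_*K_X\cong R^2f_*\mathcal O_X$. The class of $\bar\omega$ is a
torsion section of this sheaf, so it is zero. Hodge symmetry on a
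resolution of a fibre component then shows that $\omega$ vanishes there.

The difficulty in that proof lies in the torsion-freeness theorem. It is
due to Koll\'ar \cite{Kol} for projective varieties. In the K\"ahler
case it was proved by Saito \cite{Sai}, using Hodge modules, and by
Takegoshi \cite[Theorems 4.3, 5.2, 6.5]{Tak}, using a harmonic
representation theorem for the cohomology of preimages of Stein open
sets.

To my knowledge, Matsushita's argument is the simplest previously known.
It is the one given in the survey of Huybrechts and Mauri
\cite[Lemma 1.17]{HM} and the one that Schwald \cite{Schw} extends to
singular varieties. Recent work on non-compact Lagrangian fibrations
\cite{Schn,dCKS} quotes the theorem from \cite{Mat}.

\subsection*{What is new}
The contribution of this note is a proof of the full theorem that
neither uses nor reproves torsion-freeness. It also does without
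coherence and base change for direct images, resolution of
singularities, and Hodge symmetry. No vanishing theorem, curvature
estimate or harmonic representation theorem takes their place. The
tools are the three textbook facts in Section~2, none of which concerns
a fibration.

The idea is to work with the cycle $V$ instead of the class of
$\bar\omega$. Put $r=\dim V$ and let $\kappa$ be a K\"ahler form. We
divide the current $[V]\wedge\bar\omega\wedge\kappa^{r-2}$ by
$\bar\Omega$, smooth it, and project it in $L^2$. This gives a
holomorphic form $\alpha$ on a neighbourhood $U$ of the fibre such that
\[
 \int_V\omega\wedge\bar\omega\wedge\kappa^{r-2}
 =\int_U\alpha\wedge\omega\wedge\bar\Omega .
\]
The left side measures the failure of $V$ to be isotropic. The right
side sees only the general fibres, and there its integrand vanishes by
linear algebra. The projection has to preserve only this one integral,
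not a cohomology class. We therefore never need to solve a
$\dbar$-equation on $U$ or show that an operator has closed range.

Two ideas are borrowed. The use of harmonic forms in this subject goes
back to Enoki \cite{Eno} and Takegoshi \cite{Tak}, and holomorphic forms
annihilated by differentials from the base already occur in \cite{Tak}.
The lemma below is the classical cut-off argument on complete manifolds
\cite{AV,Gro}; we include its proof.

\section{Standard tools}

\noindent\textbf{(A) The K\"ahler identity} \cite[Chapter VI]{Dem}.
On a K\"ahler manifold, $\Delta_\partial=\Delta_{\dbar}$. This operator
is elliptic, so distributions in its kernel are smooth. Since $\dbar^*$
kills $(k,0)$-forms, integration by parts gives
\begin{equation}\label{eq:K}
 \|\dbar u\|^2=\|\partial u\|^2+\|\partial^*u\|^2
\end{equation}
for every smooth compactly supported $(k,0)$-form $u$. Here
$\|\cdot\|$ is the $L^2$ norm and stars denote formal adjoints.

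\smallskip
\noindent\textbf{(B) Stokes' theorem on subvarieties}
(Lelong; see \cite[Chapter III, \S2]{Dem}).
Integration over the regular locus of a closed analytic subset $V$ of
pure dimension defines a closed current $[V]$.

\smallskip
\noindent\textbf{(C) Dolbeault's theorem with compact supports}
\cite{Ser}.
On any complex manifold, compactly supported Dolbeault cohomology can be
computed with smooth forms or with currents, since both give fine
resolutions of the same sheaf. We use the complex conjugate statement.
A compactly supported $\partial$-closed current of bidegree $(p,q)$
equals $\tau+\partial R$, where $\tau$ is a smooth $\partial$-closed
$(p,q)$-form, $R$ is a current, and both have compact support.

\begin{lemma}
Let $U$ be a K\"ahler manifold with a smooth proper function
$\psi\colon U\to[0,\infty)$ such that $|d\psi|$ is bounded. A smooth
square-integrable $(k,0)$-form $\alpha$ on $U$ is holomorphic if and
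only if $\partial\alpha=0$ and $\partial^*\alpha=0$.
\end{lemma}

\begin{proof}
Fix a smooth function $\rho$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$. The functions $\chi_\nu=\rho(\psi/\nu)$ have compact
support. For $D\in\{\dbar,\partial,\partial^*\}$, the Leibniz rule gives
\[
 |D(\chi_\nu\alpha)-\chi_\nu D\alpha|\le C|\alpha|/\nu .
\]
So if $D\alpha=0$, then $\|D(\chi_\nu\alpha)\|\to0$ as $\nu\to\infty$.
The converse also holds, because $\chi_\nu=1$ on any given relatively
compact open set once $\nu$ is large. Now apply \eqref{eq:K} to
$u=\chi_\nu\alpha$.
\end{proof}

\section{Proof of the theorem}

Let $V$ be an irreducible component of $f^{-1}(b)$ and put $r=\dim V$.
Semicontinuity of fibre dimension gives $r\ge n$, while an isotropic
subspace of a tangent space of $X$ has dimension at most $n$. It
therefore suffices to prove that $\omega|_{V_\reg}=0$. This is automatic
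if $r<2$, so assume $r\ge2$.

\subsection*{Step 1: a metric near the fibre}
Embed a neighbourhood of $b$ as a closed analytic subspace of the ball
of radius $2$ in some $\C^m$, with $b$ at the origin. Composing with $f$
gives a proper holomorphic map $g=(g_1,\dots,g_m)$ from an open subset
of $X$ to that ball. The open set $U=\{|g|<1\}$ contains $V$ and is
relatively compact in $X$. The function $\psi=-\log(1-|g|^2)$ is proper
on $U$. Let $\kappa_0$ be a K\"ahler form on $X$, and give $U$ the
K\"ahler form
\[
 \kappa=\kappa_0+i\partial\dbar\psi
 =\kappa_0+\frac{i\sum_j dg_j\wedge d\bar g_j}{1-|g|^2}
   +i\partial\psi\wedge\dbar\psi .
\]
From now on all norms and adjoints refer to $\kappa$. Since
$\kappa\ge i\partial\psi\wedge\dbar\psi$, the function $|d\psi|$ is
bounded, so the lemma applies to $U$.

The form $\omega\wedge\bar\Omega$ is square-integrable on $U$. Indeed,
$|\omega|$ is bounded, because $\kappa\ge\kappa_0$ and $U$ is relatively
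compact. Moreover $|\Omega|^2\kappa^N$ is a constant multiple of
$\Omega\wedge\bar\Omega$, which does not depend on the metric and has
finite integral over $U$. Hence
\[
 \ell(u)=\int_U u\wedge\omega\wedge\bar\Omega
\]
is a continuous linear functional on the Hilbert space $H$ of
square-integrable $(N-2,0)$-forms on $U$.

\subsection*{Step 2: replace $V$ by a smooth form}
The current $T=[V]\wedge\bar\omega\wedge\kappa^{r-2}$ has compact
support in $U$ and bidegree $(N-2,N)$. It is $\partial$-closed by (B).
Write $T=\tau+\partial R$ on $U$ as in (C). Since $\bar\Omega$ vanishes
nowhere, $\tau=s\wedge\bar\Omega$ for a unique smooth compactly
supported $(N-2,0)$-form $s$. From
$0=\partial\tau=\partial s\wedge\bar\Omega$ we get $\partial s=0$.
Evaluate $T$ on $\omega$. The term $\partial R$ contributes nothing,
because $R$ has compact support and $\partial\omega=0$. Thus
\begin{equation}\label{eq:V}
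 \int_V\omega\wedge\bar\omega\wedge\kappa^{r-2}=\ell(s).
\end{equation}

\subsection*{Step 3: project}
Let $E\subset H$ be the closure of the space of forms $\partial v$,
where $v$ is a smooth compactly supported $(N-3,0)$-form on $U$. (If
$N=2$, then $E=0$.) For reasons of type,
\[
 \partial v\wedge\omega\wedge\bar\Omega=d(v\wedge\omega\wedge\bar\Omega).
\]
By Stokes' theorem and continuity, $\ell$ vanishes on $E$.

Let $\alpha$ be the orthogonal projection of $s$ onto $E^\perp$. Then
$s-\alpha\in E$, so
\begin{equation}\label{eq:alpha}
 \ell(s)=\ell(\alpha).
\end{equation}
In the sense of distributions, $\partial^*\alpha=0$ because
$\alpha\perp E$, and $\partial\alpha=0$ because $s$ and all elements of
$E$ are $\partial$-closed. So $\alpha$ is smooth by (A), and holomorphic
by the lemma.

Each $g_j$ is bounded and holomorphic on $U$, so $g_j\alpha$ is also
holomorphic and square-integrable. The other direction of the lemma now
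gives
\begin{equation}\label{eq:key}
 0=\partial(g_j\alpha)=dg_j\wedge\alpha\qquad(j=1,\dots,m).
\end{equation}

\subsection*{Step 4: linear algebra on the general fibre}
Let $x\in U$ be a point that lies on a general fibre and near which $g$
has constant rank. Such points are dense in $U$. The kernel $L$ of
$dg_x$ is the tangent space of the fibre, so it is Lagrangian. Among the
covectors $dg_j(x)$ choose a basis $e_1,\dots,e_n$ of the annihilator of
$L$. Extend it to a basis $e_1,\dots,e_N$ of $T_x^*X$, and expand forms
in the corresponding exterior monomials.

By \eqref{eq:key}, every monomial occurring in $\alpha_x$ contains
\emph{all} of $e_1,\dots,e_n$. Since $\omega|_L=0$, every monomial
occurring in $\omega_x$ contains \emph{at least one} of them. Hence
$\alpha\wedge\omega=0$ at $x$, and by continuity on all of $U$.
Therefore $\ell(\alpha)=0$, and \eqref{eq:V} and \eqref{eq:alpha} give
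\[
 \int_V\omega\wedge\bar\omega\wedge\kappa^{r-2}=0 .
\]
At any point of $V_\reg$, choose coordinates on $V$ such that
$\kappa|_V=i\sum_j dz_j\wedge d\bar z_j$ at that point, and write
$\omega|_V=\sum_{j<k}c_{jk}\,dz_j\wedge dz_k$. The integrand there equals
\[
 \frac{1}{r(r-1)}\sum_{j<k}|c_{jk}|^2\;\kappa^r .
\]
It is continuous and nonnegative with integral zero, so it vanishes
identically. Thus $\omega|_{V_\reg}=0$. \qed

\subsection*{Remark}
The proof uses neither the normality of $B$ nor the fact that the
components of a general fibre are tori. Steps 1--4 use the nondegeneracy
of $\omega$ only to obtain a nowhere vanishing holomorphic $N$-form
$\Omega$.

\end{document}
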